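\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Long-time asymptotics of MKdV below $L^2$]{Long-Time Asymptotics of the Modified KdV Equation in Weighted Sobolev Spaces of Negative Order}
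\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the pointwise Deift--Zhou asymptotics for the real defocusing modified KdV equation with large initial data such that $\jap{x}^su_0\in H^k$, where $s>1/2$, $k\ge-1$ and $k+2s>1/2$. Below the scaling index $k=-1/2$ we also assume a local exponential bound on the primitive of $u_0$, which holds if the primitive is bounded. Chen and Liu treated $k\ge0$. Examples show that each of the three inequalities is needed for a uniform and stable result, and that our error terms in $|x|\lesssim t$ are optimal for $s\le1$. The proof does not require the reflection coefficient to stay away from the unit circle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the behavior as $t\to+\infty$ of real solutions of the defocusing modified Korteweg--de Vries (MKdV) equation
\begin{equation}\label{mkdv}
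u_t+u_{xxx}-6u^2u_x=0,\qquad u(\cdot,0)=u_0 .
\end{equation}
Harrop-Griffiths, Killip and Vi\c{s}an \cite{HGKV} proved that, for every $k>-1/2$, the flow extends from the Schwartz class to a jointly continuous map $\R\times H^k\to H^k$. The index $-1/2$ is critical for scaling.

The asymptotics of Schwartz solutions were established by Deift and Zhou \cite{DZ93}. Building on \cite{DZ03} and on the $\dbar$ method \cite{DMM}, Chen and Liu \cite{CL} extended them to data with $\jap x^su_0\in L^2$, $s>1/2$. Small solutions can be treated without integrability \cite{HN,GPR,HG}, also in a critical space containing the self-similar solutions \cite{CCV}. The self-similar solutions themselves, whose data are singular, are studied in \cite{DK}. For the defocusing cubic Schr\"odinger equation, X.~Chen \cite{C} recently obtained asymptotics in the $L^2$ norm without any weight.

We know of no asymptotic result for general large data in Sobolev spaces of negative order. Such data may have infinite mass. Moreover the quantity $1-|r(z)|^2$, where $r$ is the reflection coefficient, is only bounded below by $\exp(-C\jap z^{|k|})$, whereas nonlinear steepest descent relies on $\sup|r|<1$. Here we extend the theorem of Chen and Liu to the whole well-posedness range, to its endpoint, and then down to $k=-1$.

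\subsection{Scattering formalism}
For a real Schwartz potential $v$ consider
\begin{equation}\label{dirac}
\psi'=(-iz\sigma_3+v\sigma_1)\psi,\qquad
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{equation}
The solution $\psi^-$ which behaves like $(e^{-izx},0)$ at $-\infty$ behaves like $(a(z)e^{-izx},b(z)e^{izx})$ at $+\infty$. The reflection coefficient is $r=b/a$. On $\R$,
\[
r(-z)=\overline{r(z)},\qquad 1-|r|^2=|a|^{-2},\qquad r(0)=\tanh\textstyle\int v .
\]
This normalization differs slightly from that of \cite{DZ93,CL}. The map $v\mapsto r$ is a bijection onto the Schwartz functions with this symmetry and with $\sup|r|<1$, and it is a homeomorphism in weighted Sobolev norms \cite{BC,Z}. Under \eqref{mkdv}, $a$ is conserved and $b$ is multiplied by $e^{8itz^3}$. We put
\[
\theta=xz+4tz^3,\qquad z_0=\sqrt{|x|/(12t)},\qquad y=x/(3t)^{1/3}.
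\]
The stationary points of $\theta$ are $\pm z_0$ if $x\le0$, and $\pm iz_0$ if $x>0$.

For $-1<p<1$ let $P_p$ be the Ablowitz--Segur solution \cite{AS} of the Painlev\'e II equation
\[
P''=yP+2P^3,\qquad P_p(y)\sim p\operatorname{Ai}(y)\quad(y\to+\infty).
\]

\subsection{Main results}
Let $\X^{k,s}(C_0)$ be the set of real distributions $u_0=\Phi'$ such that $\|\jap x^su_0\|_{H^k}\le C_0$ and
\begin{equation}\label{M}
\frac1{|I|}\int_Ie^{4|\Phi-\Phi_I|}\,dx\le C_0\qquad\text{for all intervals $I$ with }|I|\le1 .
\end{equation}
Here $\Phi_I$ is the mean of $\Phi$ on $I$. For $k\ge-1/2$, condition \eqref{M} follows, with another constant, from the bound on the norm. Indeed $\Phi$ is then locally in $H^{1/2}$, and Trudinger's inequality is scale invariant. The condition also holds whenever $\Phi$ is bounded. Except in Theorem \ref{thm:sharp} and its proof, we assume
\begin{equation}\label{range}
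-1\le k\le0,\qquad \tfrac12<s\le1,\qquad k+2s>\tfrac12 .
\end{equation}
Larger $k$ and $s$ are covered by inclusion. The last inequality is automatic if $k\ge-1/2$.

We first specify the solution.

\begin{theorem}\label{thm:sol}
Let $u_0\in\X^{k,s}(C_0)$. There is a continuous distributional solution $u$ of \eqref{mkdv} on $\R\times(0,\infty)$, with $u(t)\to u_0$ in $\mathcal D'$ as $t\downarrow0$, which is characterized as follows. Whenever Schwartz data $u_{0,n}$ lie in a fixed set $\X^{k,s}(C)$ and $\|\jap x^s(u_{0,n}-u_0)\|_{H^k}\to0$, their solutions converge to $u$ locally uniformly in $\R\times(0,\infty)$. For $k>-1/2$, $u$ is the solution of \cite{HGKV}.
\end{theorem}

The reflection coefficient of $u_0$ is defined by the same approximation (Lemma \ref{lem:direct}). Set $z_*=z_0$ if $x\le-t^{1/3}$, and $z_*=0$ otherwise. Define
\[
\Theta=\frac1\pi\int_{-z_*}^{z_*}\log\left(\frac{1-|r(\lambda)|^2}{1-|r(z_*)|^2}\right)\frac{d\lambda}{\lambda-z_*},
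\]
and choose real numbers $p$ and $\xi$ with
\begin{equation}\label{pxi}
pe^{2iz_*\xi}=r(z_*)e^{i\Theta}
\end{equation}
and $|z_*\xi|\le\pi/4$. If $z_*=0$, then $p=r(0)$ and we take $\xi=0$. Finally let
\[
\E(x,t)=t^{-(1+2s)/6}\times
\begin{cases}\jap y^{-(1+2s)/8},&x\le0,\\ \jap y^{1/4-s},&x>0.\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $u_0\in\X^{k,s}(C_0)$, $M>1$ and $t\ge1$. The implied constants below depend only on $k,s,C_0,M$.
\begin{enumerate}
\item[(i)] For $|x|\le Mt$,
\[
u(x,t)=\frac1{(3t)^{1/3}}P_p\left(\frac{x+\xi}{(3t)^{1/3}}\right)+O\big(\E(x,t)\big).
\]
\item[(ii)] For $-Mt\le x\le-t/M$ we have $u=u_{as}+O(t^{-(1+2s)/4})$, where
\begin{gather*}
u_{as}=\Big(\frac{\kappa}{3tz_0}\Big)^{1/2}\cos\big(16tz_0^3-\kappa\log(192tz_0^3)+\phi\big),\\
\kappa=-\frac1{2\pi}\log(1-|r(z_0)|^2),\qquad
\phi=\arg\Gamma(i\kappa)+\frac\pi4-\arg r(z_0)-\Theta .
\end{gather*}
\item[(iii)] For $x\ge t$, $\ |u|\lesssim t^{-s}z_0^{1/2-k-2s}$.
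\item[(iv)] For $x\le-t$, $\ |u|\lesssim t^{-1/2}z_0^{-(1+k)/2}+(t^sz_0^{k+s})^{-2/(2s+1)}$.
\end{enumerate}
If $k+s\ge0$, in particular if $k\ge-1/2$, then also $\|u(t)\|_\infty\lesssim t^{-1/3}$ and, for each fixed $u_0$,
\begin{equation}\label{global}
\sup_{x\le-t}|u(x,t)-u_{as}(x,t)|=o(t^{-1/2})\qquad(t\to\infty).
\end{equation}
\end{theorem}

The error term and the conditions on $(k,s)$ are sharp in the following sense.

\begin{theorem}\label{thm:sharp}
Let $-1\le k\le0$ and $1/2\le s\le1$. All data below are real Schwartz functions satisfying \eqref{M} with a fixed constant.
\begin{enumerate}
\item[(i)] For each $t\ge1$ and $|x|\le Mt$ there is $u_0$ with $\|\jap\cdot^su_0\|_2\le1$, $p=0$ and $u(x,t)\gtrsim\E(x,t)$. For $s=1/2$ and $x\le0$ this error has the generic size of the leading term.
\item[(ii)] If $k+2s\le1/2$, there are data with $\|\jap x^su_{0,n}\|_{H^k}\to0$ and $u_n(0,1)\to\infty$.
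\item[(iii)] If $k+s<0$, there are data with $\|\jap x^su_{0,n}\|_{H^k}\to0$ and $\|u_n(1)\|_\infty\to\infty$.
\item[(iv)] There are data supported in $[-1,1]$, tending to $0$ in $H^\sigma$ for all $\sigma<-1$, whose solutions do not tend to $0$ locally uniformly in $\R\times(0,\infty)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $\tau=tz_0^3$. For $s=1$ the error $\E$ has size $(z_0t)^{-3/4}$ in Regions I and II of \cite{CL}, $t^{-1/2}$ in Region III and $(t\tau)^{-1/2}$ in Region IV, while (iii) gives $t^{-1}$ in Region V. Thus the rates of Chen and Liu persist for data which are one derivative rougher.

The statements differ in three further ways from those of the arXiv version of \cite{CL}. First, for unbounded $\tau$ the Painlev\'e parameter has to vary as in \eqref{pxi}, since the fixed parameter $r(0)$ is incompatible with (ii). Second, for $s<1$ a remark there announces errors in terms of $s'<s$. We remove this loss in Regions I and V, and Theorem \ref{thm:sharp}(i) shows that the uniform exponent in Region III is $(1+2s)/6$ rather than $(2+s')/6$. Third, our sign of $\Theta$ in $\phi$ agrees with the local parametrix in \cite{CL} and is opposite to the sign in the final formula there.
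\end{remark}

\begin{remark}
Theorem \ref{thm:main}, including \eqref{global}, applies to every real measure with $\int\jap x^s\,d|u_0|<\infty$ for some $s>1/2$. It also applies almost surely to $\jap x^{-\beta}$ times white noise, $\beta>1$. In both cases $\Phi$ is bounded and one takes $k$ slightly below $-1/2$.
\end{remark}

\subsection{Notations}
We write $z=\lambda+i\mu$, $\jap x=(1+x^2)^{1/2}$, $L^{2,s}=\jap x^{-s}L^2$ and
\[
\ell(w)=-\log(1-|w|^2),\qquad \Hil g(z)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{g(\lambda)}{z-\lambda}\,d\lambda .
\]
For real $g\in L^1$, the outer function with modulus $e^g$ is $\exp\big(\frac1{\pi i}\int g(\lambda)(\lambda-z)^{-1}d\lambda\big)$. Its boundary value is $e^{g+i\Hil g}$. The Hardy spaces of the upper half-plane $\C_+$ are $H^2_+$ and $H^\infty_+$. The symbols $\lesssim$ and $\simeq$ have their usual meaning.

\subsection{Some discussion}
Sections \ref{sec:contour}--\ref{sec:asym} deal with Schwartz solutions, with constants that depend only on $k,s,C_0,M$. Rough data are reached in Section \ref{sec:approx}, and Section \ref{sec:sharp} contains the examples.

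The first step (Section \ref{sec:direct}) splits $r$ into an analytic part and the reflection coefficient of a distant tail of $u_0$. Splittings of this kind, combined with trace formulas, have been used for KdV by Rybkin \cite{R}; see also \cite{GRR}. The tail is measured by $\log a(iN)$, in the spirit of \cite{BD,KVZ,KT}.

The second step (Section \ref{sec:contour}) is a $\dbar$ argument in the spirit of \cite{DMM}. It uses Ehrenpreis cutoffs \cite[Section 1.4]{H}, so that the errors are small enough to absorb the growth of $a$.

The third and main step (Section \ref{sec:apriori}) replaces the resolvent estimate of the Riemann--Hilbert method. A sum rule and the convexity of $\ell$ bound the spectral mass lying on the wrong side of $x$, and a trace formula (compare \cite{DT}) turns this into a pointwise bound. We use the factorization into half-line functions from nonlinear Fourier analysis \cite{TT,VY}. The majorant \eqref{rho} also appears in \cite{C}.

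The fourth step (Section \ref{sec:local}) compares $u$ with a self-similar solution, using only a bounded part of the spectrum.

\section{Direct scattering}\label{sec:direct}

\subsection{Half-line functions}
Let $v$ be real and Schwartz, and let $\psi^+$ solve \eqref{dirac} with $\psi^+\sim(0,e^{izx})$ at $+\infty$. Write
\[
\psi^-=e^{-izx}(a_-,b_-),\qquad \psi^+=e^{izx}(-b_+,a_+),\qquad f_\pm=b_\pm/a_\pm .
\]
The functions $a,a_\pm,b_\pm$ are analytic in $\C_+$ and continuous up to $\R$. At infinity $a$ and $a_\pm$ are $1+O(1/z)$, and $b_\pm=iv(x)/(2z)+O(z^{-2})$. We have $a_-'=vb_-$ and $b_-'=2izb_-+va_-$, and the reflection $x\mapsto-x$ exchanges the two signs. It follows that $|a_\pm|^2-|b_\pm|^2\ge1$ in $\C_+$, with equality on $\R$. The Wronskian gives $a=a_+a_-+b_+b_-$, whence
\begin{equation}\label{a-lower}
|a|^2\ge(|a_+|^2-|b_+|^2)(|a_-|^2-|b_-|^2)\ge1 .
\end{equation}
Thus $a$ and $a_\pm$ are outer, $|f_\pm|<1$, and $\ell(f_\pm)=2\log|a_\pm|$ on $\R$. The Riccati equation $f_-'=2izf_-+v(1-f_-^2)$ and its mirror image give
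\begin{equation}\label{f-bound}
|f_\pm(z)|\le2\int_0^\infty|v(x\pm x')|e^{-2\mu x'}dx' .
\end{equation}

Let $r_+=r$, and let $r_-=\bar b/a$, which is the reflection coefficient of $v(-x)$. With $R_\pm=r_\pm e^{\pm2izx}$, the relation $\psi^-=a\sigma_1\overline{\psi^+}+b\psi^+$ and its mirror image read
\begin{equation}\label{jump}
a_\mp/a=\bar a_\pm-R_\pm b_\pm,\qquad b_\mp/a=R_\pm a_\pm-\bar b_\pm\qquad\text{on }\R .
\end{equation}
When $v=u(t)$ we have $R_\pm=r_\pm e^{\pm2i\theta}$, where $r_\pm$ now belong to $u_0$.

Put $q=b_+b_-/a=f_+f_-/(1+f_+f_-)$ and $\rho=\Real(1-2q)$. Then $\rho$ is a bounded positive harmonic function, and
\begin{equation}\label{rho}
|a|^2\rho=|a_+a_-|^2-|b_+b_-|^2\ge|a_\pm|^2 .
\end{equation}
From \eqref{jump} and $q=O(z^{-2})$ we obtain, for either sign,
\begin{equation}\label{sumrule}
\rho-1=2|b_\pm|^2-2\Real(R_\pm a_\pm b_\pm)\ \text{ on }\R,\qquad \int_\R(\rho-1)=0 .
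\end{equation}
Likewise, \eqref{jump} and the expansion of $f_\pm$ at infinity give
\begin{equation}\label{trace}
J:=\Real(f_++f_-)=\Real\Big(R_\pm(1+f_+f_-)\frac{a_\pm}{\bar a_\pm}\Big)\ \text{ on }\R,\qquad \pi v(x)=\int_\R J .
\end{equation}
Finally, let $N>0$ and $\tanh\omega=-f_+(iN)$. The Riccati equation and $\log a=\int vf_+\,dx$ yield
\begin{equation}\label{omega}
v=\omega'-N\sinh2\omega,\qquad \log a(iN)=2N\int\sinh^2\omega\,dx .
\end{equation}

\subsection{Estimates for rough potentials}

\begin{lemma}\label{lem:direct}
Let $v\in\X^{k,s}(C_0)$ be Schwartz.
\begin{enumerate}
\item[(i)] In the closed upper half-plane, $\log|a(z)|\le\Omega(|z|)$, where $\Omega$ is concave and nondecreasing and $1\le\Omega(N)\lesssim(1+N)^{-k}$.
\item[(ii)] For $L\ge1$ there are functions $e^L_\pm$ on $\R$, with $|e^L_\pm|<1$, such that $(r_\pm-e_\pm^L)e^{2iLz}$ has norm at most $2$ in $H^\infty_+$ and
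\[
\ell(e^L_\pm(\lambda))\lesssim\jap\lambda^{-k},\qquad
\int_{-N}^N\ell(e_\pm^L)\lesssim N^{-2k}L^{-2s}\quad(N\ge1).
\]
\item[(iii)] The functions $r$ and $\log|a|$ are bounded in $H^s(-K,K)$ in terms of $k,s,C_0,K$.
\item[(iv)] Let Schwartz functions $v_n\in\X^{k,s}(C_0)$ converge in the norm $\|\jap x^s\cdot\|_{H^k}$. Then $r_n$ converges locally uniformly, to a function depending only on $\lim v_n$, and (i) holds for all $n$ with one function $\Omega(N)=o(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta_N=N\eta(N\cdot)$, $N\ge1$, where $\eta$ is a mollifier supported in $[-\frac12,\frac12]$. Write $v=v_N+w'$, with $v_N=\eta_N*v$ and $w=\Phi-\eta_N*\Phi$. The maps $v\mapsto v_N$ and $v\mapsto Nw$ are convolutions with kernels supported in $[-1,1]$, and their multipliers are $O(\min(1,N/|\cdot|))$. Localizing to unit intervals, we get
\begin{equation}\label{split}
\|\jap x^\sigma v_N\|_2+N\|\jap x^\sigma w\|_2\lesssim N^{-k}\|\jap x^\sigma v\|_{H^k},\qquad\sigma\in\{0,s\}.
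\end{equation}
We claim that on every interval $I$ of length $1/N$,
\begin{equation}\label{JN}
\int_I(e^{2|w|}-1)^2\lesssim\int_Iw^2 .
\end{equation}
By \eqref{M}, $\eta_N*\Phi$ has Lipschitz constant $O(N)$. So $w$ satisfies \eqref{M} on subintervals of $I$, with a new constant, and the mean of $|w|$ on $I$ is less than a constant $C\ge1$. The Calder\'on--Zygmund decomposition gives disjoint intervals $I'\subset I$ on which the mean of $|w|$ lies in $(C,2C]$, and outside which $|w|\le C$. On each of them $\int_{I'}e^{4|w|}\lesssim|I'|\le\int_{I'}w^2$. This proves \eqref{JN}.

The substitution $\psi=e^{w\sigma_1}\hat\psi$ does not change $a$ or $b$, and it turns \eqref{dirac} into
\begin{equation}\label{gauge}
\hat\psi'=(-iz\sigma_3+V)\hat\psi,\qquad V=v_N\sigma_1-iz\sigma_3(e^{2w\sigma_1}-1).
\end{equation}
For $|z|\le N$ and $\mu\ge0$, Gronwall's inequality, \eqref{JN} and $L^{2,s}\subset L^1$ give
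\begin{equation}\label{gron}
\log|a(z)|\le\|V\|_1\lesssim\|\jap x^sv_N\|_2+N\|\jap x^sw\|_2 .
\end{equation}
With \eqref{split} this proves (i).

For (ii) we first show that
\begin{equation}\label{entropy}
\int_{-N}^N\ell(r)\lesssim N^{-2k}\|v\|_{H^k}^2 .
\end{equation}
By \eqref{omega}, $(\omega-w)'=v_N+N\sinh2\omega$. Multiplying by $\tanh(\omega-w)$ and integrating,
\[
N\int\sinh2\omega\,\tanh(\omega-w)\le\|v_N\|_2(\|\omega\|_2+\|w\|_2).
\]
The integrand is at least $c\sinh^2\omega-C\sinh^2w$. Indeed, if $|\omega|\ge|w|+\min(|w|,1)$, then $\omega-w$ has the sign of $\omega$ and modulus at least $\frac12\min(|\omega|,1)$. Otherwise both the integrand and $\sinh^2\omega$ are $O(\sinh^2w)$. Using \eqref{JN} we find $N^2\int\sinh^2\omega\lesssim\|v_N\|_2^2+N^2\|w\|_2^2$. The Poisson formula gives $\int_{-N}^N\ell(r)\le4\pi N\log a(iN)$, so \eqref{entropy} follows from \eqref{omega} and \eqref{split}.

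If $0\le\zeta\le1$ and $|\zeta'|\lesssim1$, the primitive of $\zeta v$ on an interval $I$ of length at most $1$ is $\zeta(\Phi-\Phi_I)+\text{const}+O(1)$. Hence $\zeta v\in\X^{k,s}(C)$. Take $\zeta$ smooth, equal to $0$ for $x\le L/2$ and to $1$ for $x\ge L$, and let $e_+^L$ be the reflection coefficient of $\zeta v$. Since $\|\zeta v\|_{H^k}\lesssim L^{-s}$, the bounds on $\ell(e^L_+)$ follow from (i) and \eqref{entropy}. At $x=L$, \eqref{jump} gives
\[
re^{2iLz}=\bar b_+/a_++b_-/(aa_+).
\]
The first term is the same for $v$ and $\zeta v$, and the second lies in $H_+^\infty$. So $(r-e^L_+)e^{2iLz}\in H^\infty_+$, and its boundary values are bounded by $2$. For $e^L_-$ use $v(-x)$.

For (iii) take $N=1$, so that $V=V_0+zV_1$ with $V_0,V_1$ bounded in $L^{2,s}$. On an interval $I$, expand the transfer matrix of $e^{izx\sigma_3}\hat\psi$ in its Volterra series. An entry of the $m$-th term is a sum of at most $4^m$ expressions. Each is a power $z^l$, $l\le m$, times a constant or a Fourier transform. The transformed function is dominated by a convolution of moduli of off-diagonal entries of $V_0\mathbf 1_I$ and $V_1\mathbf 1_I$, some of them reflected, while the diagonal entries contribute their $L^1$ norms. As $L^{2,s}$ is a convolution algebra, the $m$-th term has $H^s(-K,K)$ norm at most $(C_K\|(V_0,V_1)\|_{L^{2,s}(I)})^m$. Divide $\R$ into a bounded number of intervals on which this is at most $2^{-m}$, and multiply the transfer matrices. This bounds $a$ and $b$ in the algebra $H^s(-K,K)$, and (iii) follows because $|a|\ge1$.

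In (iv), the matrices $V_0,V_1$ converge in $L^1$, by \eqref{split}, \eqref{JN} and the Cauchy--Schwarz inequality. So $a_n$ and $b_n$ converge locally uniformly on $\R$. The right sides of \eqref{gron}, divided by $N$, are seminorms of $v$ that are uniformly bounded by $\|\jap x^sv\|_{H^k}$. They tend to $0$ on Schwartz functions as $N\to\infty$, hence uniformly on compact sets. Taking a least concave majorant gives $\Omega(N)=o(N)$.
\end{proof}

\section{Contour deformation}\label{sec:contour}

Fix $x$ and $t>0$, and let $d(\lambda)$ be the distance from $\lambda\in\R$ to the stationary points. Let $\Delta>0$ satisfy
\begin{equation}\label{Delta}
t\Delta^2(z_0+\Delta)\ge D\,\Omega(z_0+\Delta),\qquad t\Delta(z_0+\Delta)\ge10,
\end{equation}
where $D$ is a large absolute constant. Choose points $\lambda_j$, $j\in\mathbb Z$, with $\lambda_{j+1}=\lambda_j+d_j/10$, where $d_j=\Delta+d(\lambda_j)$. Put
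\[
I_j=[\lambda_{j-1},\lambda_{j+1}],\qquad Q_j=I_j+i(0,d_j/10],\qquad L_j=td_j(z_0+d_j)/10\ge1 .
\]
Then $0.9\le d_{j+1}/d_j\le1.1$, and each dyadic range contains $O(1)$ of the $d_j$. Since $N/\Omega(N)$ is nondecreasing,
\begin{equation}\label{dL}
d_jL_j\ge\tfrac D{10}(d_j/\Delta)^2\,\Omega(z_0+d_j).
\end{equation}

Call $j$ \emph{regular} if $d(\lambda_j)\ge\Delta$, and \emph{singular} otherwise. There are $O(1)$ singular indices, and they have $d_j\le2\Delta$. If $j$ is regular, then $d\ge d_j/3$ on $I_j$, so $|\theta'|\ge6td(z_0+d)\ge\frac{20}3L_j$ there. \emph{In formulas involving a regular $j$, the sign $\pm$ is that of $\theta'$ on $I_j$.} From $\Imag\theta=\mu(\theta'(\lambda)-4t\mu^2)$ we get
\begin{equation}\label{phase}
\pm\Imag\theta\ge6L_j\mu\quad\text{on }Q_j .
\end{equation}

There is a smooth partition of unity $\chi_j\ge0$, with $\chi_j$ supported in $I_j$, such that
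\begin{equation}\label{cutoff}
|\chi_j^{(m)}|\lesssim d_j^{-m}\quad(m\le3),\qquad |\chi_j^{(m)}|\le(L_j/3)^m\quad(m\le n_j),\qquad n_j\simeq d_jL_j .
\end{equation}
Indeed, take $\chi_j=S_j-S_{j+1}$, where $S_j$ rises from $0$ to $1$ on $[\lambda_{j-1},\lambda_j]$. To obtain $S_j$, convolve a smooth step of width $\simeq d_j$ with about $cd_jL_j$ normalized indicator functions of length $C/L_j$.

\begin{lemma}\label{lem:dbar}
Let $F$ be bounded and analytic on the rectangle in question.
\begin{enumerate}
\item[(i)] If $|F|\le(d_j/\mu)e^{-L_j\mu}$ on $Q_j$, then $|\int\chi_jF|\lesssim d_j\gamma_j^2$, where $\gamma_j=e^{-cd_jL_j}$ and $c>0$ is absolute.
\item[(ii)] Let $K\ge5(z_0+\Delta)$ and $\chi^K=\sum_{|\lambda_j|\le K}\chi_j$. If $|F|\le\mu^{-2}$ on $[-2K,2K]+i(0,K]$, then $|\int\chi^KF|\lesssim1/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend a cutoff $\chi$ by $\tilde\chi(z)=\sum_{m<n}\chi^{(m)}(\lambda)(i\mu)^m/m!$. Then $2|\dbar\tilde\chi|=|\chi^{(n)}|\mu^{n-1}/(n-1)!$. Apply Stokes' theorem to $\tilde\chi F$.

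In (i) take $n=n_j$. As $|\tilde\chi_j|\le e^{L_j\mu/3}$, the top side contributes $O(d_je^{-d_jL_j/15})$. The area integral is at most a constant times
\[
d_j^2\,\frac{(L_j/3)^n}{(n-1)!}\int_0^\infty\mu^{n-2}e^{-L_j\mu}d\mu=\frac{d_j^2L_j}{n-1}\,3^{-n}\lesssim d_j3^{-n}.
\]
In (ii) take $n=3$. The function $\chi^K$ is supported in $[-2K,2K]$, and its $m$-th derivative is $O(K^{-m})$ for $m\le3$. Both contributions are then $O(1/K)$.
\end{proof}

For regular $j$ define
\[
E_j=e_\pm^{L_j}e^{\pm2i\theta},\qquad \eps_j^2=\int_{I_j}\ell(E_j),\qquad \rho_j=\rho(\lambda_j+id_j).
\]
On $Q_j$, Lemma \ref{lem:direct} and \eqref{phase} give $|R_\pm-E_j|\le2e^{-L_j\mu}$ and $\log|a|\le2\Omega(z_0+d_j)$. Harnack's inequality gives $\rho\lesssim\rho_jd_j/\mu$ there. By \eqref{dL}, $|a|^2\gamma_j\le1$ on $Q_j$ if $D$ is large. So \eqref{rho} and Lemma \ref{lem:dbar}(i) imply
\begin{equation}\label{almost}
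\Big|\int\chi_j(R_\pm-E_j)F\Big|\lesssim d_j\gamma_j\rho_j\qquad\text{if $F$ is analytic and }|F|\le|a_\pm|^2\text{ in }\C_+ .
\end{equation}
Also $\sum_jd_j\gamma_j\lesssim\Delta$, and $\sum_j\gamma_j$ is as small as we wish for large $D$. By Lemma \ref{lem:direct}(ii),
\begin{equation}\label{eps}
\eps_j\lesssim\eps(d_j),\qquad \eps(d):=\jap{z_0+d}^{-k}\big(td(z_0+d)\big)^{-s}.
\end{equation}
The logarithmic derivative of $d^{1/2}\eps(d)$ with respect to $\log d$ is at most $\max(\frac12-s,\frac12-k-2s)$. This is negative by \eqref{range}. Hence sums of $d_j^{1/2}\eps(d_j)$ or of $\eps(d_j)^2$ are dominated by their term with the smallest $d_j$.

\begin{remark}\label{rem:shift}
If $x$ is replaced by $x'$ with $|x'-x|\le\min_jL_j$, then \eqref{phase} holds with $5$ in place of $6$. So \eqref{almost}, and with it Proposition \ref{prop:apriori} and Lemma \ref{lem:high} below, hold at $x'$ with the partition constructed for $x$.
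\end{remark}

\section{A priori estimates}\label{sec:apriori}

For regular $j$ put
\[
\G_j=2|b_\pm|^2-2|E_j||a_\pm b_\pm|+\ell(E_j).
\]
With $f=|f_\pm|$ this equals $\ell'(f)(f-|E_j|)+\ell(E_j)$. By convexity,
\begin{equation}\label{convex}
\G_j\ge\ell(f_\pm)\ge0 .
\end{equation}
Set
\[
m_j=\int\chi_j(\rho-1),\qquad
\Sigma=\sum_{j\text{ singular}}d_j+\sum_{j\text{ regular}}(\eps_j^2+d_j\gamma_j).
\]

\begin{proposition}\label{prop:apriori}
We have $\rho_j\lesssim1+\Sigma/d_j$ and
\[
\sum_j|m_j|+\sum_{j\ \mathrm{regular}}\int\chi_j\G_j\lesssim\Sigma,\qquad
|u(x,t)|\lesssim\Sigma+\sum_{j\ \mathrm{regular}}d_j^{1/2}\eps_j\lesssim\Delta+\eps(\Delta)^2 .
\]
\end{proposition}

\begin{proof}
For singular $j$ we have $m_j\ge-d_j$, because $\rho>0$. For regular $j$, \eqref{sumrule} and \eqref{almost} give
\begin{equation}\label{mj}
m_j\ge\int\chi_j\G_j-\eps_j^2-Cd_j\gamma_j\rho_j .
\end{equation}
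Let $Y=\sum|m_j|$, which is finite for a Schwartz solution. Since $d_l\le d_j+|\lambda_l-\lambda_j|$, the Poisson kernel with pole $\lambda_j+id_j$ varies by a bounded factor on each $I_l$. It is also at most $1/d_j$, so $\rho_j\lesssim1+Y/d_j$. By \eqref{sumrule}, $\sum m_j=0$, so $Y$ is twice the sum of the negative parts of the $m_j$. Therefore
\[
Y\lesssim\Sigma+Y\sum_j\gamma_j,
\]
with an absolute constant. For large $D$ this gives $Y\lesssim\Sigma$. Summing \eqref{mj} then bounds $\sum\int\chi_j\G_j$.

We turn to the pointwise bound. Fix a regular $j$, and let $\alpha$ be the outer function with modulus $|a_\pm|$ on $I_j$ and $1$ elsewhere. Then $|\alpha|\ge1$, and on $\R$
\[
\frac\alpha{\bar\alpha}-(2-\alpha^{-2})=\frac\alpha{\bar\alpha}\big(1-|\alpha|^{-2}\big)-2\Real(1-\alpha^{-2}).
\]
Here $1-|\alpha|^{-2}\le2\log|\alpha|$. The function $\Real(1-\alpha^{-2})$ is nonnegative, bounded and harmonic, so its integral over $\R$ equals
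\[
\lim_{\mu\to\infty}\pi\mu\Real\big(1-\alpha(i\mu)^{-2}\big)=2\int\log|\alpha| .
\]
Hence $\|\alpha/\bar\alpha-(2-\alpha^{-2})\|_1\le3\int_{I_j}\ell(f_\pm)$. On $I_j$ we have $a_\pm/\bar a_\pm=(a_\pm/\alpha)^2\,\alpha/\bar\alpha$. Thus, by \eqref{trace}, $J$ differs from $\Real(R_\pm F)$ by at most $6\int_{I_j}\ell(f_\pm)$ in $L^1(I_j)$, where
\[
F=(1+f_+f_-)(a_\pm/\alpha)^2(2-\alpha^{-2}).
\]
This function is analytic, with $|F|\le6|a_\pm|^2$ in $\C_+$ and $|F|\le6$ on $I_j$. By \eqref{almost} and $|E_j|^2\le\ell(E_j)$,
\begin{equation}\label{Jj}
\Big|\int\chi_jJ\Big|\lesssim d_j^{1/2}\eps_j+d_j\gamma_j\rho_j+\int_{I_j}\ell(f_\pm).
\end{equation}
If $j-1,j,j+1$ are all regular, they have the same sign, and by \eqref{convex} the last term is at most $\sum_{|l-j|\le1}\int\chi_l\G_l$. For all other $j$ we use $|J|\le2$. Now sum over $j$ and use \eqref{trace} and \eqref{eps}.
\end{proof}

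The same inequalities control the contribution of large frequencies.

\begin{lemma}\label{lem:high}
Suppose that $|f_+|,|f_-|\le H/\mu$ in $\C_+$, and let $K\ge10(z_0+\Delta)$. Then $|q|\lesssim H^2/\mu^2$, $\rho\lesssim1+H/\mu$, and
\[
\Big|\pi u(x,t)-\int\chi^KJ\Big|\lesssim\frac{H^2}K+\sum_{|\lambda_j|>K/2}\big(d_j^{1/2}\eps_j+\eps_j^2+(d_j+\Sigma)\gamma_j\big).
\]
\end{lemma}

\begin{proof}
The first two bounds are clear for $\mu\ge2H$. For $\mu<2H$ they follow from the Schwarz--Pick lemma, which gives $|1-2q(\lambda+i\mu)|\le(2H/\mu)|1-2q(\lambda+2iH)|$. By \eqref{sumrule} and Lemma \ref{lem:dbar}(ii),
\[
\sum_{|\lambda_j|>K/2}m_j=2\Real\int\chi^{K/2}q=O(H^2/K).
\]
All these indices are regular, and they include the neighbors of those with $|\lambda_j|>K$. Sum \eqref{mj} over $|\lambda_j|>K/2$, and then \eqref{Jj} over $|\lambda_j|>K$.
\end{proof}

The natural spectral scale near the stationary points is
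\[
h=h(x,t)=t^{-1/3}\jap y^{-1/4},\qquad\text{for which}\quad th^2(z_0+h)\simeq1 .
\]

\begin{corollary}\label{cor:decay}
Let $t\ge1$. Theorem \ref{thm:main}(iii) holds, and for $x\le-t$,
\begin{equation}\label{left}
|u|\lesssim\Big(\frac{\Omega(z_0)}{tz_0}\Big)^{1/2}+(t^sz_0^{k+s})^{-2/(2s+1)} .
\end{equation}
For $|x|\le Mt$ one may take $\Delta=D_1h$ with any large constant $D_1$, and then
\begin{equation}\label{hbounds}
\Sigma\lesssim h,\qquad\rho_j\lesssim1,\qquad|u(x,t)|\lesssim h,\qquad|f_+|+|f_-|\lesssim h/\mu .
\end{equation}
The last bound also holds at points within distance $O(1/h)$ of $x$.
\end{corollary}

\begin{proof}
For $|x|\le Mt$, the choice $\Delta=D_1h$ satisfies \eqref{Delta}, and $\eps(\Delta)^2\lesssim h^{2s}\le h$. This gives the first three bounds in \eqref{hbounds}.

Let $x\ge t$. By what was just proved we may assume that $x$ is large. Then $\Delta=z_0$ satisfies \eqref{Delta}, and every index is regular. So $|u|\lesssim z_0^{1/2}\eps(z_0)+\eps(z_0)^2+z_0e^{-ctz_0^3}$, which gives (iii).

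Let $x\le-t$, and take $\Delta$ to be a large multiple of the right side of \eqref{left}. Then \eqref{Delta} holds, $\Delta\lesssim z_0$, and $\eps(\Delta)^2\lesssim z_0^{-2(k+s)}(t\Delta)^{-2s}\lesssim\Delta$. This proves \eqref{left}.

Finally let $|x|\le Mt$. We claim that $|u(x',t)|\lesssim h\jap{h(x'-x)}^2$ for all $x'$. For $|x'|\le2Mt$ we know $|u(x',t)|\lesssim h(x',t)\le h\jap y^{1/4}$, and $h(x',t)\le2h$ unless $h|x'-x|\gtrsim\jap y^{3/4}$. For $|x'|>2Mt$ we know $|u(x',t)|\lesssim|x'|^{1/2}$, while $h\gtrsim t^{-1/2}\gtrsim|x'|^{-1/2}$ and $|x'-x|\simeq|x'|$. This proves the claim. Now \eqref{f-bound} gives the last bound for $\mu\ge h$, and for $\mu<h$ it is trivial.
\end{proof}

\section{The localized problem}\label{sec:local}

In this section we prove Theorem \ref{thm:main}(i) for Schwartz data. We allow any solution of \eqref{pxi} with $|z_*\xi|\le1$, still with $\xi=0$ if $z_*=0$. Since $z_*\ge h/4$ when $z_*\ne0$, we have $|\xi|\le4/h$.

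Take $\Delta=D_1h$, with $D_1$ so large that $L_j\ge8/h$ for all $j$, and fix a constant $K\ge1+10(z_0+\Delta)$. A regular $I_j$ lies in $\{|\lambda|>z_*\}$ if its sign is $+$, and in $\{|\lambda|<z_*\}$ if its sign is $-$. Every $Q_j$ lies within $O(d_j)$ of $z_*$ or $-z_*$.

Let $d_*=\min d_j$ and $L_*=\min L_j$. Then $d_*\simeq h$ for $x\le0$, and $d_*\simeq z_0+h$ for $x>0$. Consequently
\begin{equation}\label{E}
\E\simeq d_*^{1/2}L_*^{-s},\qquad h^2\simeq d_*/L_*,\qquad h^2+t^{-s}\lesssim\E .
\end{equation}
If singular indices exist, in particular if $x\le0$, then $\E\simeq h^{s+1/2}$.

\subsection{The model solution}
By Lemma \ref{lem:direct}(i), $|p|\le p_0$ for a constant $p_0<1$. Fix an even $\zeta\in C_c^\infty$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$. For $\Lambda\ge3K$, let $U_\Lambda$ be the Schwartz solution with initial reflection coefficient $p\zeta(z/\Lambda)$. Its data have the form $\Lambda v_p(\Lambda x)$, so they are bounded in $L^1(\jap xdx)$ uniformly in $p$ and $\Lambda$. They therefore lie in a fixed set $\X^{-1,1}(C)$, and Section \ref{sec:apriori} applies to them.

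The kernel of the Marchenko equation for $U_\Lambda$ is given by $\frac1\pi\int p\zeta(z/\Lambda)e^{2i\theta}dz$. As $\Lambda\to\infty$ it tends to $p(3t)^{-1/3}\operatorname{Ai}(y)$, uniformly with any polynomial weight on every half-line $x\ge x_1$. The associated Hankel operators have norm at most $|p|<1$, so the solutions of the Marchenko equations converge. The equation with the Airy kernel produces $P_p$ \cite{AS}. Thus
\begin{equation}\label{model}
U_\Lambda(x,t)\to(3t)^{-1/3}P_p(y)\qquad(\Lambda\to\infty).
\end{equation}

Let $\tilde u(x,t)=U_\Lambda(x+\xi,t)$, and mark its scattering quantities with a tilde. Then $\tilde r=pe^{2iz\xi}$ on $[-3K,3K]$. By Remark \ref{rem:shift}, the bounds \eqref{hbounds} and Lemma \ref{lem:high} hold for $u$ and $\tilde u$ with the same partition. So
\begin{equation}\label{red1}
\pi(u-\tilde u)(x,t)=\int\chi^K(J-\tilde J)+O(h^2+t^{-s}).
\end{equation}

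On $[-2K,2K]$, Lemma \ref{lem:direct}(ii) gives $|E_j|\le1-c$. As $|a_\pm|\le1+|b_\pm|$, it follows that $\G_j\ge c|b_\pm|^2-C|E_j|^2$ there. Together with \eqref{rho} and Proposition \ref{prop:apriori}, this yields
\begin{equation}\label{L2}
\sum_{\substack{j\text{ regular}\\|\lambda_j|\le K}}\int\chi_j|b_\pm|^2+\sum_{j\text{ singular}}\int\chi_j\big(|a_+|^2+|a_-|^2\big)\lesssim h,
\end{equation}
and likewise for $\tilde u$.

\subsection{Conjugation}
Let $\delta_+$ be the outer function with modulus $|a|$ on $(-z_*,z_*)$ and $1$ elsewhere, and let $\delta_-=a/\delta_+$. Both have modulus at least $1$. Put $A_\pm=a_\pm/\delta_\pm$, $B_\pm=b_\pm/\delta_\pm$ and
\[
X=B_-\tilde A_+-A_+\tilde B_-+B_+\tilde A_--A_-\tilde B_+
=(f_--\tilde f_+)A_-\tilde A_++(f_+-\tilde f_-)A_+\tilde A_- .
\]

\begin{lemma}\label{lem:X1}
$\int\chi^K(J-\tilde J-\Real X)=O(\E)$.
\end{lemma}

\begin{proof}
Let $\nu=h$ if $z_*=0$, and $\nu=h^{1/2}$ otherwise. We claim that $\|\log|A_+|\|_1\lesssim\nu$. The singular indices contribute $O(h)$, by \eqref{L2}. On regular intervals of sign $+$ we have $\log|A_+|=\frac12\ell(f_+)$, which contributes $O(h)$ by \eqref{convex}. Regular intervals of sign $-$ occur only if $z_*>0$. There $|A_+|=|\bar a_--R_-b_-|$ by \eqref{jump}, so
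\[
\big|\log|A_+|\big|\le\log(|a_-|+|b_-|)\le|b_-| .
\]
By \eqref{L2} this contributes $O(h^{1/2})$, and the claim follows.

Since $A_+$ is outer and $A_+A_-=1-q$, we get $|A_\pm-1|\lesssim\nu/\mu$ for $\mu\ge\nu$. For $\mu<\nu$ and $|z|\le3K$, \eqref{rho} gives $|A_\pm|^2\lesssim\rho\lesssim\nu/\mu$. The same holds with tildes. Hence
\[
|X-(f_++f_-)+(\tilde f_++\tilde f_-)|\lesssim h\nu/\mu^2\qquad(|z|\le3K).
\]
Lemma \ref{lem:dbar}(ii) bounds the integral by $O(h\nu)$. This is $O(\E)$, by \eqref{E} and $s\le1$.
\end{proof}

\begin{lemma}\label{lem:X2}
$\int\chi^K\Real X=O(\E)$.
\end{lemma}

\begin{proof}
Let $W_\pm=R_\pm\delta_\pm^2$. Use the sign $+$ on $|\lambda|>z_*$ and the sign $-$ on $|\lambda|<z_*$, so that $|\delta_\pm|=1$. Then \eqref{jump} becomes $A_\mp=\bar A_\pm-W_\pm B_\pm$ and $B_\mp=W_\pm A_\pm-\bar B_\pm$. Substituting, we find
\begin{equation}\label{ReX}
\Real X=\Real\big[(W_\pm-\tilde W_\pm)(A_\pm\tilde A_\pm+B_\pm\tilde B_\pm)\big].
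\end{equation}

Let $g=(\log|a|-\log|a(z_*)|)\mathbf 1_{(-z_*,z_*)}$. The first factor vanishes at $\pm z_*$ and $1/2<s\le1$, so Lemma \ref{lem:direct}(iii) and Hardy's inequality give $\|g\|_{H^s}\lesssim1$. Thus $r^\sharp=re^{2i\Hil g}$ is bounded in $H^s(-3K,3K)$, and hence in $C^{s-1/2}$. It satisfies $r^\sharp(-\lambda)=\overline{r^\sharp(\lambda)}$. Since $2\Hil g(z_*)=\Theta$, the function
\[
G=r^\sharp-pe^{2iz\xi}
\]
vanishes at $\pm z_*$. If $z_*\neq0$, then $2|p\sin2z_*\xi|=|r^\sharp(z_*)-r^\sharp(-z_*)|\lesssim z_*^{s-1/2}$. So in all cases
\begin{equation}\label{pxi2}
|p\xi|\lesssim h^{s-3/2}.
\end{equation}
On $\R$ we have $\delta_+=\tilde\delta_+e^{g+i\Hil g}$. Therefore, on the respective parts of $[-3K,3K]$,
\[
W_+-\tilde W_+=e^{2i\theta}\tilde\delta_+^2\,G,\qquad
W_--\tilde W_-=e^{-2i\theta}|a(z_*)|^2\tilde\delta_+^{-2}\,\overline G .
\]
Both $\tilde\delta_+$ and its inverse are bounded in $\C_+$.

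On a singular $I_j$ we have $|G|\lesssim h^{s-1/2}$. By \eqref{L2}, such an index contributes $O(h^{s+1/2})=O(\E)$.

Now let $j$ be regular, with $|\lambda_j|\le K$. Extend $r^\sharp$ from $[-3K,3K]$ to a function bounded in $H^s(\R)$. Restrict its Fourier transform to $[-L_j,L_j]$ and subtract $pe^{2iz\xi}$. This gives an entire function $G_j$ with
\[
\|G-G_j\|_2\lesssim L_j^{-s},\qquad\|G-G_j\|_\infty\lesssim L_j^{1/2-s},\qquad|G_j'(z)|\lesssim L_j^{3/2-s}e^{L_j|\mu|}.
\]
The norms are taken on $[-3K,3K]$, and the last bound uses \eqref{pxi2} and $2|\xi|\le L_j$. As $G(\pm z_*)=0$, both $G_j(z)$ and $\overline{G_j(\bar z)}$ are $O(d_jL_j^{3/2-s}e^{L_j\mu})$ on $Q_j$. The last factor in \eqref{ReX} is $O(\rho+\tilde\rho)=O(d_j/\mu)$ there. By \eqref{phase} and Lemma \ref{lem:dbar}(i), the part of $\int\chi_j\Real X$ coming from $G_j$ is
\[
O\big(d_j^2L_j^{3/2-s}\gamma_j^2\big)=O\big(d_j^{1/2}L_j^{-s}\big).
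\]
On $I_j$ the last factor in \eqref{ReX} has modulus at most $1+|b_\pm|^2+|\tilde b_\pm|^2$. By \eqref{L2}, the part coming from $G-G_j$ is $O(d_j^{1/2}L_j^{-s}+hL_j^{1/2-s})$. The sum over $j$ is $O(d_*^{1/2}L_*^{-s}+hL_*^{1/2-s})$, which is $O(\E)$ by \eqref{E}.
\end{proof}

By \eqref{red1} and the two lemmas, $|u-\tilde u|\lesssim\E$ at $(x,t)$, uniformly in $\Lambda$. Letting $\Lambda\to\infty$ and using \eqref{model} proves Theorem \ref{thm:main}(i) for Schwartz data.

\section{Long-time asymptotics}\label{sec:asym}

We now deduce part (ii) for Schwartz data. Let $\kappa=\ell(p)/(2\pi)$ and $\sigma=\frac23Y^{3/2}$. The Ablowitz--Segur connection formula (see \cite{DZ95}) states that, as $Y\to+\infty$,
\begin{equation}\label{connection}
Y^{1/4}P_p(-Y)=\sgn(p)\sqrt{2\kappa}\,\cos\Big(\sigma-\kappa\log(12\sigma)+\arg\Gamma(i\kappa)+\frac\pi4\Big)+o(1).
\end{equation}
We need the error to be $O(1/\sigma)$, uniformly for $|p|\le p_0$. Denote the left side by $T(\sigma)$. It is uniformly bounded, by \eqref{hbounds} and \eqref{model}, and
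\[
T''+T=\frac4{3\sigma}T^3-\frac5{36\sigma^2}T .
\]
So $Z=(T-iT')e^{-i\sigma}$ is bounded for $\sigma\ge1$, and $Z'=-\frac{4i}{3\sigma}e^{-i\sigma}(\Real Ze^{i\sigma})^3+O(\sigma^{-2})$. Integrating the oscillating terms by parts gives $Z_1=Z+O(1/\sigma)$ with
\[
Z_1'=-\frac i{2\sigma}|Z_1|^2Z_1+O(\sigma^{-2}).
\]
Hence $|Z_1|^2=c+O(1/\sigma)$ and $Z_1=Z_\infty\sigma^{-ic/2}+O(1/\sigma)$, uniformly in $p$. The constants are identified by \eqref{connection}, and the required bound follows.

Let $-Mt\le x\le-t/M$. By \eqref{hbounds} we may assume that $t$ is large, so that $z_*=z_0$ and $\xi=O(1)$. With $Y=-(x+\xi)/(3t)^{1/3}$,
\[
\sigma=16tz_0^3-2z_0\xi+O(1/t),\qquad(3t)^{-1/3}Y^{-1/4}=(6tz_0)^{-1/2}\big(1+O(1/t)\big).
\]
By \eqref{pxi}, the leading term in (i) equals $u_{as}+O(t^{-3/2})$. Since $\E\simeq t^{-(1+2s)/4}$ here, (ii) follows.

\section{Global approximation of solutions}\label{sec:approx}

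To identify limits of Schwartz solutions we need a continuity property of the inverse problem. Put $\varphi^\pm=\psi_2^+\pm\psi_1^+$. This is the right Jost solution of the nonnegative operator $-\partial_x^2+v^2\pm v'$, whose reflection coefficient is $\pm r$. Let $\mathcal P_x$ be the space of functions $g(z)=\int_x^\infty G(x')e^{izx'}dx'$ with $G\in L^2$ real.

We use the following form of the transformation operator and of Parseval's identity \cite[Chapter 3]{Ma}. The map $F\mapsto g(z)=\int F\varphi^\pm(\cdot,z)$ is a bijection from the real space $L^2(x,\infty)$ onto $\mathcal P_x$, and
\[
\|F\|_2^2=\mathfrak q^\pm(g):=\frac1{2\pi}\int_\R\big(|g|^2\pm\Real(rg^2)\big).
\]
From now on $\varphi^\pm$ is evaluated at $z=i$, where it is positive. It follows that
\begin{equation}\label{var}
\mathcal N^\pm(x):=\int_x^\infty(\varphi^\pm)^2=\sup\{g(i)^2:\ g\in\mathcal P_x,\ \mathfrak q^\pm(g)\le1\}.
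\end{equation}
We have $(\varphi^\pm)'=-\varphi^\mp\pm v\varphi^\pm$. With \eqref{a-lower} this gives
\begin{equation}\label{product}
\mathcal N^++\mathcal N^-=\varphi^+\varphi^-\in\big[e^{-2x},\,a(i)^2e^{-2x}\big].
\end{equation}
Also $\varphi^+/\varphi^-=e^{2\omega}$, where $\omega$ is given by \eqref{omega} with $N=1$.

\begin{lemma}\label{lem:inverse}
Let $v_n$ and $\tilde v_n$ be real Schwartz potentials for which $\log|a_n|$ and $\log|\tilde a_n|$ are at most $\Omega(|z|)$, with a fixed nondecreasing $\Omega(N)=o(N)$. Suppose that $r_n-\tilde r_n\to0$ locally uniformly, and that $\tilde\varphi^+_n$, $\tilde\varphi_n^-$ converge in $L^2_{loc}$. Then $v_n-\tilde v_n\to0$ in $\mathcal D'$.
\end{lemma}

\begin{proof}
Fix a sign, a point $x$ and $\beta>0$. Let $g\in\mathcal P_{x+\beta}$ satisfy $\tilde{\mathfrak q}_n(g)\le1$. The integrand of $\tilde{\mathfrak q}_n$ is at least $|g|^2/(2|\tilde a_n|^2)$, so $e^{-iz(x+\beta)}g/\tilde a_n$ is bounded in $H^2_+$. Write
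\[
g_\Lambda=ge^{-z^2/\Lambda}=\int G_\Lambda(x')e^{izx'}dx' .
\]
Plancherel's theorem on the line $\mu=\beta\Lambda/2$ gives
\[
\int G_\Lambda^2\,e^{2\mu(x-x')}dx'\lesssim\sup_\lambda\exp\Big(2\Omega(|\lambda|+\mu)-\frac{2\lambda^2}\Lambda-\frac{\beta^2\Lambda}2\Big).
\]
This tends to $0$ as $\Lambda\to\infty$, because $\Omega(N)=o(N)$. Removing the part of $G_\Lambda$ on $x'<x$ gives an element of $\mathcal P_x$. It changes $g_\Lambda(i)$ and $\mathfrak q_n(g_\Lambda)^{1/2}$ by $o(1)$, uniformly in $n$ and $g$. Moreover $g_\Lambda(i)=e^{1/\Lambda}g(i)$, and
\[
\mathfrak q_n(g_\Lambda)\le1+C\sup_\lambda|r_n-\tilde r_n|\,e^{2\Omega(|\lambda|)-2\lambda^2/\Lambda}.
\]
Let $n\to\infty$ and then $\Lambda\to\infty$. By \eqref{var} and \eqref{product} we obtain $\tilde{\mathcal N}_n(x+\beta)\le\mathcal N_n(x)+o(1)$. The same holds with the two sequences exchanged.

Now $\tilde{\mathcal N}_n^\pm$ converges to a continuous function. So the monotone functions $\mathcal N_n^\pm$ converge locally uniformly to the same limit. By \eqref{product}, the functions $e^{\pm2\omega_n}=(\varphi_n^\pm)^2/(\varphi_n^+\varphi_n^-)$ converge locally, as measures, to $e^{\pm2\omega}$. Here $e^{2\omega}$ is the quotient of the limits of $\tilde\varphi^+_n$ and $\tilde\varphi_n^-$. Therefore, for every bounded interval $I$ and every continuous $\vartheta$,
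\[
\int_I\sinh^2(\omega_n-\vartheta)\to\int_I\sinh^2(\omega-\vartheta).
\]
The right side can be made arbitrarily small by choice of $\vartheta$, since $e^{2|\omega|}\in L^1(I)$. Hence $\omega_n\to\omega$ in $L^2_{loc}$, and $v_n=\omega_n'-\sinh2\omega_n\to\omega'-\sinh2\omega$ in $\mathcal D'$. The same argument applies to $\tilde v_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sol}]
Approximating sequences exist. Indeed, cutoffs preserve \eqref{M} up to a constant, as in the proof of Lemma \ref{lem:direct}, and mollification preserves it by Jensen's inequality. Let $u_n$ be the solutions for such a sequence.

Let $t$ vary in a compact subset of $(0,\infty)$. Proposition \ref{prop:apriori}, with $\Delta$ a large multiple of $\jap{z_0}$, gives $|u_n|\lesssim\jap x^{1/2}$. By \eqref{f-bound}, Lemma \ref{lem:high} applies with $H$ locally bounded in $x$. So $\int\chi^KJ_n$ approximates $\pi u_n(x',t)$ as $K\to\infty$, uniformly in $n$ and in $|x'-x|\le1$ (Remark \ref{rem:shift}), and locally uniformly in $(x,t)$. The Riccati equations give $|\partial_{x'}J_n|\le4|\lambda|+4|u_n|$. Thus the $u_n$ are locally equicontinuous in $x$. By the equation $u_t=(2u^3-u_{xx})_x$ they are then locally equicontinuous in $t$ as well. So every subsequence has a further subsequence which converges locally uniformly to a distributional solution.

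Suppose that the solutions $u_n$ and $\tilde u_n$ for two approximating sequences converge in this way, and fix $t>0$. By \eqref{product} and their differential equations, the functions $\tilde\varphi_n^\pm$ of $\tilde u_n(t)$ converge locally uniformly along a subsequence. Lemmas \ref{lem:direct}(iv) and \ref{lem:inverse} show that the two limits agree. This defines $u$. For $k>-1/2$ the $u_n(t)$ also converge in $H^k$ to the solution of \cite{HGKV}.

It remains to check the initial value. The functions $\varphi^\pm$ of $u_{0,n}$ equal $e^{\pm w_n}(\hat\psi^+_{2,n}\pm\hat\psi^+_{1,n})$, in the notation of \eqref{gauge} with $N=1$. The first factor converges in $L^2_{loc}$. The second converges locally uniformly, since $V_n$ converges in $L^1$. Given $t_m\downarrow0$, choose $n_m\to\infty$ with $|u_{n_m}(t_m)-u(t_m)|\le1/m$ on $[-m,m]$. Lemma \ref{lem:inverse} gives $u_{n_m}(t_m)-u_{0,n_m}\to0$. Hence $u(t_m)\to u_0$ in $\mathcal D'$.
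\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Statements (i)--(iv) hold uniformly for the $u_n$, by Corollary \ref{cor:decay} and Sections \ref{sec:local} and \ref{sec:asym}. By Lemma \ref{lem:direct}, $r_n\to r$ in a local H\"older norm, so $\Theta_n\to\Theta$. If $p\ne0$ we can arrange $(p_n,\xi_n)\to(p,\xi)$, because Section \ref{sec:local} allows $|z_*\xi_n|\le1$. If $p=0$, the leading terms tend to $0$. So (i)--(iv) pass to the limit.

Let $k+s\ge0$. The bound on $\|u(t)\|_\infty$ follows from Corollary \ref{cor:decay}. For \eqref{global}, use \eqref{left} with the function $\Omega(N)=o(N)$ of Lemma \ref{lem:direct}(iv), and note that $\pi\kappa\le\Omega(z_0)$. For $x<0$ and $z_0\ge N\ge1$ we get
\[
t^{1/2}\big(|u|+|u_{as}|\big)\lesssim(\Omega(N)/N)^{1/2}+t^{1/2-2s/(2s+1)} .
\]
For $x\le-t$ and $z_0\le N$ we use (ii). Let $t\to\infty$ and then $N\to\infty$.
\end{proof}

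\section{Optimality}\label{sec:sharp}

We prove Theorem \ref{thm:sharp}. Let $v$ be a real Schwartz potential with $\|r\|_\infty\le1/2$, and let $\Pi$ be the orthogonal projection onto $\overline{H^2_+}$. By \eqref{jump}, $\bar b_\pm=\Pi(R_\pm a_\pm)$ and $\bar a_\pm-1=\Pi(R_\pm b_\pm)$. Hence
\begin{equation}\label{small}
\|b_\pm\|_2\le2\|\Pi R_\pm\|_2,\qquad\|a_\pm-1\|_2\le2\|r\|_\infty\|r\|_2 .
\end{equation}
The expansions of $b_\pm$ and $\log a_\pm$ at infinity give
\begin{equation}\label{small2}
\pi v(x)=\int R_+a_+,\qquad\pi\int_0^\infty v(x\pm x')^2dx'=\int\ell(f_\pm)\le\|b_\pm\|_2^2 .
\end{equation}

Fix a nonzero function $\Psi\ge0$ in $C_c^\infty(0,\infty)$, extended by zero. Given $(x,t)$ and $d>0$, put $L=td(z_0+d)$, and assume $dL\gtrsim1$. For small $\eps>0$ let $u_0$ have the reflection coefficient
\begin{equation}\label{example}
r(z)=\eps\,\Psi\Big(\frac{|z|-z_0}d\Big)e^{-2i\theta(z;x,t)} .
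\end{equation}
On its support $|\theta^{(m)}|\lesssim Ld^{1-m}$ for $m\ge1$. Also $r_-=\bar re^{-2i\Hil\log|a|}$, and $\log|a|$ is smooth at the scale $d$. Hence $\|r_\pm^{(m)}\|_2\lesssim\eps d^{1/2}L^m$. At time $0$ and at a point $x'$ with $\pm x'>0$, it follows that $\|\Pi R_\pm\|_2\lesssim\eps d^{1/2}(L/|x'|)^m$. So \eqref{small} and \eqref{small2} give, for every $m\geq0$ and with constants depending on $m$ and $\Psi$,
\begin{equation}\label{ex}
\|\jap{\cdot/L}^mu_0\|_2\lesssim\eps d^{1/2},\qquad\pi u(x,t)=2\eps d\int\Psi+O(\eps^3d).
\end{equation}
In (i)--(iii) below the data are bounded in $L^2$, so \eqref{M} holds.

\begin{proof}[Proof of (i)]
Take $d=h$ if $x\le0$, and $d=z_0+h$ if $x>0$. Let $\eps=c\,d^{-1/2}L^{-s}$ with $c$ small. Then $r(z_*)=0$, and \eqref{ex} gives $\|\jap\cdot^su_0\|_2\le1$ and $u(x,t)\gtrsim d^{1/2}L^{-s}\simeq\E$.
\end{proof}

\begin{proof}[Proof of (ii)]
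Take $(x,t)=(0,1)$, $d=N$ and $\eps=1/N$, and let $N\to\infty$. Then $\|u_0\|_2\to0$ and $\pi u(0,1)\to2\int\Psi$. We compare $u_0$ with
\[
u_{lin}(x')=\frac1\pi\int re^{2izx'}dz .
\]
By \eqref{small} and \eqref{small2}, $|u_0-u_{lin}|\lesssim N^{-2}$. Solving \eqref{dirac} at $z=0$ and using $\bar b_+=\Pi(R_+a_+)$, we get
\[
\sinh\int_{x'}^\infty u_0=b_+(0)=\frac i{2\pi}\int\frac{R_+a_+}z\,dz=\int_{x'}^\infty u_{lin}+O(N^{-3})=O(N^{-1}).
\]
So $u_0-u_{lin}$ has a primitive of size $O(N^{-3})$. Interpolating between $L^2$ and $H^{-1}$, the part of $\jap{x'}^s(u_0-u_{lin})$ on $|x'|\lesssim N^{2.1}$ has $H^k$ norm $O(N^{k-2+2.1(s+1/2)})=o(1)$. The remaining part is $o(1)$ by \eqref{ex} and its analogue for $u_{lin}$.

By stationary phase, $u_{lin}$ is a modulated wave whose frequency at $x'=12z^2$ is $2z$, and
\[
\|\jap\cdot^su_{lin}\|_{H^k}=(C+o(1))\,N^{k+2s-1/2}\,\|\lambda^{k+2s}\Psi\|_2,
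\]
with $C$ independent of $\Psi$. Since $\lambda^{-1/2}\notin L^2(0,\infty)$, we can choose $\Psi$ with $\|\lambda^{1/2}\Psi\|_2$ arbitrarily small and $\int\Psi$ arbitrarily large. We then take $N$ large.
\end{proof}

\begin{proof}[Proof of (iii)]
Take $(x,t)=(-12N^2,1)$, $d=N^{2\beta}$ and $\eps=N^{-\beta}$, with $\beta>0$ small. By \eqref{ex}, $u(x,1)\gtrsim N^\beta$ and $\|u_0\|_2\lesssim1$. Write $u_0=\omega'-\sinh2\omega$ as in \eqref{omega}. Then $\|u_0\|_2^2=\|\omega'\|_2^2+\|\sinh2\omega\|_2^2$, so $\omega$ is bounded. Also $\|\omega\|_2^2\le\log a(i)\lesssim N^{-2}$, by the Poisson formula. Hence $\|u_0\|_{H^{-1}}\lesssim N^{-1}$ and $\|u_0\|_{H^k}\lesssim N^k$. As $L\simeq N^{1+2\beta}$, \eqref{ex} gives
\[
\|\jap\cdot^su_0\|_{H^k}\lesssim N^{k+s(1+3\beta)}+N^{-1}\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (iv)]
If $\Phi\in C_c^\infty$ and $\int(e^{2|\Phi|}-1)\lesssim1$, then \eqref{gauge} with $w=\Phi$ and $v_N=0$ gives
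\begin{equation}\label{born}
b(z)=iz\int\sinh2\Phi+O(z^2)\qquad(z\to0).
\end{equation}
Let $\Phi_n=\zeta(x)\vartheta(nx)$, where $\zeta\ge0$ is a small bump in $[-1,1]$ and $\vartheta$ is smooth and periodic, with mean zero and with $\vartheta^3$ of nonzero mean. Then $u_{0,n}=\Phi_n'$ lies in a fixed set $\X^{-1,1}(C)$ and tends to $0$ in $H^\sigma$ for $\sigma<-1$. But $\int\sinh2\Phi_n$ has a nonzero limit. So $|r_n(z_0)|\ge c>0$ for some small fixed $z_0$ and all large $n$. By Theorem \ref{thm:main}(ii), the maximum of $|u_n|$ on a suitable compact segment of the ray $x=-12z_0^2t$ stays bounded away from $0$.
\end{proof}

\begin{remark}
Formula \eqref{born} also explains why a condition like \eqref{M} enters for $k<-1/2$. Spikes $\Phi_n\ge0$ of width $1/n$ with $\int\sinh2\Phi_n=1$ have height about $\log n$. So $\Phi_n'\to0$ in $H^k$ for every $k<-1/2$, although $r_n\not\to0$. We do not claim that \eqref{M} is the weakest possible condition.
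\end{remark}

\end{document}
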